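# Algebraically coisotropic submanifolds: an answer to the question of Amerik and Campana

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amerik and Campana asked whether a non-uniruled algebraically coisotropic submanifold $X$ of a projective holomorphic symplectic manifold $M$ is, after a finite étale cover, the product of a Lagrangian submanifold and a symplectic factor of $M$. We show that the answer is no in general, even for irreducible $M$. We show that it is yes, for every $M$ and in every codimension, when $K_X$ is semiample. The proof combines a diagonalization argument modelled on one of Hao and Schreieder with a Bochner principle for coisotropic submanifolds.

## 1. Introduction

We work over $\mathbb C$, and manifolds are connected. Let $(M,\sigma)$ be a projective holomorphic symplectic manifold. A closed submanifold $X\subset M$ of codimension $c$ is *coisotropic* if $\mathcal F=\ker(\sigma|_X)$ has rank $c$ everywhere, which is the largest possible value. Then $\mathcal F$ is a foliation. We call $X$ *algebraically coisotropic* if the leaves of $\mathcal F$ are projective. The bundle $T_X/\mathcal F$ is symplectic, so the canonical bundle of a leaf is the restriction of $K_X$.

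We say that $(M,X)$ **splits** if there are projective holomorphic symplectic manifolds $N,Y$, a Lagrangian submanifold $L\subset N$, and a finite étale cover $N\times Y\to M$, such that $L\times Y$ is a component of the preimage of $X$ and has leaves $L\times\{y\}$. As in [AC23, Theorem 1.11], the pullback of $\sigma$ may have cross terms between the torus factors of $N$ and $Y$.

> **Question** (Amerik–Campana [AC23, Question 1.4]). If $X$ is algebraically coisotropic and not uniruled, does $(M,X)$ split? In particular, if $M$ is irreducible hyperkähler and $X\neq M$, is $X$ Lagrangian?

They also ask whether an algebraically coisotropic $X$ with $K_X$ not nef must be uniruled [AC23, §4.3].

### Previous results

To my knowledge, the best previous results are the following.

* Hwang and Viehweg [HV] treated hypersurfaces of general type. Amerik and Campana [AC17] proved the splitting for all non-uniruled hypersurfaces.
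* In higher codimension, the answer is yes if $M$ is an abelian variety or if $X$ is of general type [AC23, Theorem 1.11, Corollary 1.9].
* If $K_X$ is semiample, the family of leaves is isotrivial and $\kappa(X)$ is the Kodaira dimension of a general leaf [AC23, Theorem 1.7]. The splitting was left open in this case, also for irreducible $M$.

### New results

**Theorem A.** *Let $S$ be a K3 surface with a fixed-point-free involution, and let $n\ge3$ be odd. The Hilbert scheme $S^{[n]}$ contains a smooth algebraically coisotropic subvariety $X$ of dimension $n+1$, with $\kappa(X)=0$ and $K_X$ not nef.*

This $X$ is neither uniruled nor Lagrangian. Since $S^{[n]}$ is simply connected with $h^{2,0}=1$, the pair does not split. So all the questions above have negative answers. The first example has codimension $2$ in a sixfold, and by [AC17] both numbers are minimal.

**Theorem B.** *Let $X$ be an algebraically coisotropic submanifold of a projective holomorphic symplectic manifold $M$. Assume that the leaves have semiample canonical bundles. Then $(M,X)$ splits. In particular, if $M$ is irreducible hyperkähler and $X\ne M$, then $X$ is Lagrangian.*

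The hypothesis holds if $K_X$ is semiample. It also holds if $K_X$ is nef and $c\le3$, by abundance in dimension at most three [Ka]. For $K_X$ nef and $c\geq 4$, it is the abundance conjecture for the leaves, which we do not address. The case $c=1$ is the theorem of [AC17] quoted above.

The method also gives a result with no algebraicity assumption on the leaves.

**Theorem C.** *Let $X\ne M$ be a coisotropic submanifold of a projective irreducible hyperkähler manifold $M$. If $K_X$ is numerically trivial, then $X$ is Lagrangian.*

### Method

Hao and Schreieder [HS, Theorem 3.1] make a finite group action on the product of a variety and an elliptic curve diagonal. Their key step uses a polarization to construct a map to a quotient of a Picard variety that is étale on the elliptic curves. Its fibres supply the complementary factor. In §3 we apply this idea to the space of parametrized leaves, and obtain an étale cover $Z\times Y\to X$.

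It remains to show that $Y$ comes from a factor of $M$. The tool is a closed semipositive form on $X$ that annihilates the curvature of $M$ (§4). The simply connected part of $Y$ is treated in §5. The abelian part, which is the main difficulty, is treated in §6.

## 2. Proof of Theorem A

Let $\iota$ be the involution and $p:S\to\Sigma=S/\iota$ the quotient. Then $\Sigma$ is an Enriques surface and $\iota^*\sigma_S=-\sigma_S$. Write $n=2k+1$ and define the incidence scheme
$$X=\{(\zeta,\eta)\in\Sigma^{[k]}\times S^{[2k+1]}\ :\ p^{-1}(\zeta)\subset\eta\}.$$

**Smoothness.** For a smooth projective surface $V$, the nested Hilbert scheme $V^{[r,r+1]}$ is smooth and irreducible of dimension $2r+2$. It is the projectivization of the universal ideal sheaf on $V^{[r]}\times V$, where the second coordinate is the residual point (see [ES]).

The universal ideal on $S^{[2k]}\times S$ and the universal ideal on $\Sigma^{[k]}\times\Sigma$ have the same pullback to $\Sigma^{[k]}\times S$. Hence
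$$X\cong\Sigma^{[k,k+1]}\times_\Sigma S .$$
So $X$ is smooth of dimension $2k+2$. The morphism $X\to\Sigma^{[k]}\times S$ has projective spaces as fibres, and it is birational but not an isomorphism. Its target has torsion canonical bundle. Thus $\kappa(X)=0$, and $K_X$ is numerically a nonzero effective exceptional divisor, so it is not nef.

**The projection $X\to S^{[2k+1]}$ is an embedding.** If $\eta$ contained $p^{-1}(\zeta)$ and $p^{-1}(\zeta')$ with $\zeta\ne\zeta'$, it would contain $p^{-1}(\zeta\cup\zeta')$, which has length at least $2k+2$. So the projection is injective.

Put $\xi=p^{-1}(\zeta)$. A tangent vector in the kernel of the differential is an $\iota$-invariant homomorphism $\varphi:I_\xi\to\mathcal O_\xi$ that vanishes on $I_\eta$. The two ideals agree away from the residual point $y$, so $\varphi$ vanishes away from $y$. In particular it vanishes at $\iota(y)$. By invariance it vanishes at $y$ too.

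**Coisotropy.** Let $f:X\to S$ be the residual point map. A general $\eta$ has the form $\{x_1,\iota x_1,\dots,x_k,\iota x_k,y\}$. The contributions of $x_i$ and $\iota x_i$ to the symplectic form cancel, so $\sigma|_X=f^*\sigma_S$.

Thus $\sigma|_X$ has corank at least $2k=\operatorname{codim}X$ everywhere, and hence exactly $2k$. Therefore $X$ is coisotropic, $f$ is a submersion, and the leaves are the fibres of $f$. ∎

For $n=3$, $X$ is the blow-up of $\Sigma\times S$ along the graph of $p$.

## 3. Diagonalization

We use the following standard fact twice.

$(*)$ A birational map between projective manifolds with nef canonical bundles is an isomorphism in codimension one, and it identifies their Néron–Severi groups. It is an isomorphism if it takes an ample class to an ample class.

**Proposition 3.1.** *Under the hypotheses of Theorem B, there is a finite étale cover $Z\times Y\to X$ such that $K_Z$ is semiample and $\sigma|_X$ pulls back to a symplectic form on the factor $Y$.*

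*Proof.* Let $f:X\to B$ be the fibration by leaves, and let $B^\circ$ be the open set of leaves with trivial holonomy. Fix an ample line bundle $H$ on $X$.

By Reeb stability (see [HV] and [AC23, §2]), each leaf has a saturated neighbourhood $\mathcal U/\Gamma\to\Delta/\Gamma$. Here $\Delta$ is a ball, $\Gamma$ is the finite holonomy group, $\mathcal U\to\Delta$ is smooth and proper, and $\pi:\mathcal U\to X$ is étale. The fibres of $\mathcal U\to\Delta$ are the holonomy covers of the leaves.

*Step 1: isotriviality.* The manifold $B^\circ$ is special [AC23, Proposition 2.2]. Taji [Ta, Theorem 1.1] proved that a smooth projective family over a special quasi-projective manifold is birationally isotrivial if its fibres have good minimal models. So the general leaves are birational to a fixed leaf $Z_0$.

By $(*)$, such a leaf is determined up to isomorphism by the transform of $H$ in the countable group $\operatorname{NS}(Z_0)$. Hence there is a leaf $Z$ such that some irreducible component $W^\circ$ of
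$$\operatorname{Isom}_{B^\circ}(Z\times B^\circ,f^{-1}B^\circ)$$
dominates $B^\circ$.

Since $Z$ is not uniruled, $C=\operatorname{Aut}^0(Z)$ is an abelian variety. Let $W$ be the closure of $W^\circ$ in $\operatorname{Hom}(Z,X)$, with its reduced structure. It is a $C$-invariant quasi-projective variety of dimension $\dim B+\dim C$.

*Step 2: $W$ is projective and smooth.* Let $(D,0)$ be a smooth pointed curve with a morphism $D\setminus0\to W^\circ$. The induced map to $B$ extends over $0$. After a ramified base change, its germ at $0$ lifts to a chart $\Delta$. The pullback of $\mathcal U$ is the normalization of the main component of $X\times_BD$ near $0$. So this normalization is a smooth projective family near $0$, polarized by $H$.

Over $D\setminus0$ this family is identified with $Z\times(D\setminus0)$. The pullback of $H$ extends to a line bundle on $Z\times D$. The extension is relatively ample, because ampleness is a numerical condition.

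The theorem of Matsusaka and Mumford [MM, Theorem 2] says that a polarized isomorphism of smooth projective families over $D\setminus0$ extends over $0$ if one of the special fibres is not ruled. So our identification extends. Every point of a compactification of $W$ is a limit along such a curve. Hence $W$ is projective, and every $\varphi\in W$ is the holonomy cover of a leaf.

In particular $W\to B$ is surjective, so all fibres of $\mathcal U\to\Delta$ are isomorphic to $Z$. By Fischer–Grauert [FG], this family is locally trivial. Given $\varphi_0\in W$, we may therefore shrink $\Delta$ and assume that $\mathcal U=Z\times\Delta$ and $\varphi_0=\pi(\cdot,0)$.

Maps $Z\to X$ close to $\varphi_0$ lift through $\pi$. So they are exactly the maps
$$z\mapsto\pi(\gamma z,t),\qquad(\gamma,t)\in C\times\Delta\ \text{ near }(\mathrm{id},0).$$
By the dimension count, these are local charts for $W$.

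*Step 3: a transversal fibration.* Fix $z_0\in Z$. For $\varphi\in W$ define $o_\varphi:C\to X$ by $o_\varphi(\gamma)=\varphi(\gamma z_0)$. This map is finite, since a faithful action of an abelian variety has finite stabilizers. Consider the morphism
$$h:W\to\operatorname{Pic}(C),\qquad h(\varphi)=o_\varphi^*H .$$
The bundle $h(\varphi)$ is ample, and $h(\varphi\circ\gamma)$ is its translate by $\gamma$. So $h$ restricts on every $C$-orbit to a finite étale map onto a component of $\operatorname{Pic}(C)$.

Let $Y$ be a connected component of a fibre of $h$. It is a projective manifold, and in the charts above it is a graph $\gamma=\gamma(t)$. The evaluation map $Z\times Y\to X$ is locally $(z,t)\mapsto\pi(\gamma(t)z,t)$, so it is finite étale. The pullback of $\sigma$ is closed with kernel $T_Z$, so it comes from a symplectic form on $Y$. ∎

The next lemma is a second use of diagonalization, this time for the Iitaka fibration. The birational action in its proof is that of Church [Ch, §§2–3].

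**Lemma 3.2.** *Let $X$ be a projective manifold with $K_X$ semiample. A holomorphic one-form that annihilates every global holomorphic vector field has a zero.*

*Proof.* Let $\psi:X\to S$ be the Iitaka fibration. A general fibre $X_s$ has torsion canonical bundle. By the Bochner principle for a Ricci-flat metric, the abelian variety $\operatorname{Aut}^0(X_s)$ surjects onto $\operatorname{Alb}(X_s)$. So the image of $X_s$ in $\operatorname{Alb}(X)$ is a translate of an abelian subvariety $P$. By rigidity, $P$ does not depend on the general point $s$.

Over the generic point $\eta\in S$ we get a surjection $\operatorname{Aut}^0(X_\eta)\to P_\eta$. Poincaré reducibility gives a homomorphism $P_\eta\to\operatorname{Aut}^0(X_\eta)$ whose composite with this surjection is multiplication by some $r>0$. Thus $P$ acts birationally on $X$, with
$$\operatorname{alb}(p\cdot x)=\operatorname{alb}(x)+rp .$$

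By $(*)$, $P$ acts on $\operatorname{NS}(X)$. For $p$ in a dense open subset of $P$, the transforms $p^*H$ of an ample divisor form an algebraic family, so they have the same class. Every element of $P$ is a difference of two such $p$. Hence $P$ fixes the class of $H$, and acts biregularly by $(*)$.

A one-form that annihilates all vector fields therefore comes from the map $q:X\to\operatorname{Alb}(X)/P$. Let $H'$ be ample on the target. Since $q$ contracts $X_s$, the sheaf $\psi_*q^*H'^{-1}$ is nonzero. Hence $H^0(X,K_X^{\otimes d}\otimes q^*H'^{-1})\ne0$ for some $d>0$. Under exactly this condition, Popa and Schnell [PS, Theorem 2.1] prove that every one-form pulled back by $q$ has a zero. ∎

## 4. A Bochner principle on coisotropic submanifolds

In §§4–6 we assume that
$$M=T\times M',\qquad M'=M_1\times\dots\times M_r,$$
where $T$ is an abelian variety and the $M_i$ are irreducible hyperkähler. Every projective holomorphic symplectic manifold has a finite étale cover of this form [Be].

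The form $\sigma$ is a sum of forms on the factors. Choose a product hyperkähler structure $(g,I,J,K)$, flat on $T$, such that $I$ is the given complex structure and $\sigma=\omega_J+i\omega_K$. Write $\omega=\omega_I=g(I\cdot,\cdot)$, and let $\nabla$ be the Levi-Civita connection. All these tensors are real-analytic.

Let $j:X\to M$ be a coisotropic holomorphic immersion of a projective manifold. Write $\dim X=d=c+2m$, where $c$ is the codimension, and assume $c,m\ge1$. Extend $j$ to a local diffeomorphism $U\to M$ from a tubular neighbourhood $U$ of $X$, and pull back the hyperkähler structure. Then $X$ is a closed submanifold of $U$.

The $\sigma$-orthogonal of $TX$ is $J(TX^\perp)$. So we have orthogonal decompositions of real vector bundles
$$TX=\mathcal F\oplus\mathcal H,\qquad TU|_X=\mathcal F\oplus\mathcal H\oplus J\mathcal F. \tag{4.1}$$
Here $\mathcal H=TX\cap J(TX)$ is invariant under $I$ and $J$. It need not be a holomorphic subbundle.

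Put
$$\nu_q=\frac{(\sigma\wedge\bar\sigma)^q}{4^q\,(q!)^2}.$$
We use the quaternionic Wirtinger inequality (compare Verbitsky [V1]): on an $I$-invariant subspace $V$ of complex dimension $2q$,
$$0\le\nu_q|_V\le\operatorname{vol}_V,\quad\text{with equality on the right if and only if }JV=V. \tag{4.2}$$
Indeed, in suitable unitary coordinates $\sigma|_V=\sum\lambda_a\,dz_{2a-1}\wedge dz_{2a}$. The numbers $\lambda_a\in[0,1]$ are the singular values of $\operatorname{pr}_V\circ J|_V$, and $\nu_q|_V=(\prod\lambda_a^2)\operatorname{vol}_V$.

In particular $\nu_m|_X=\operatorname{vol}_{\mathcal H}$. So on $X$ we have
$$\frac{\omega^d}{d!}=\nu_m\wedge\frac{\omega^c}{c!}. \tag{4.3}$$

**Lemma 4.1.** *Let $s$ be a smooth section, along $X$, of a complex tensor bundle of $U$. If $\nabla_ws=0$ for all $w\in\mathcal H^{0,1}$, then $\nabla_ws=0$ for all $w\in\mathcal H$.*

*Proof.* On $X$ consider the closed form
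$$\Phi=\frac{\omega^{d-1}}{(d-1)!}-\nu_m\wedge\frac{\omega^{c-1}}{(c-1)!}
=\operatorname{vol}_{\mathcal F}\wedge\frac{\omega_{\mathcal H}^{2m-1}}{(2m-1)!}.$$
For any two-form $\gamma$ we have $\gamma\wedge\Phi=\sum_a\gamma(e_a,Ie_a)\operatorname{vol}_X$, where $(e_a)$ is a unitary basis of $\mathcal H$.

Choose this basis to consist of pairs $e,Je$. The curvature of a hyperkähler metric satisfies $R(Jv,Jw)=R(v,w)$, so
$$R(e,Ie)+R(Je,IJe)=0 .$$
Thus $R\wedge\Phi=0$. Stokes' theorem for $\langle\nabla s,s\rangle\wedge\Phi$ now gives
$$\int_X|\nabla^{1,0}_{\mathcal H}s|^2=\int_X|\nabla^{0,1}_{\mathcal H}s|^2 ,$$
and the lemma follows. ∎

## 5. Simply connected factors

**Proposition 5.1.** *Suppose that $X=X_1\times Y_0$, where $Y_0$ is simply connected, and that $j^*\sigma=\sigma_1+\sigma_0$ with $\sigma_0$ symplectic on $Y_0$. Then the factors of $M'$ can be grouped as $M'=M''\times M_0$ so that $j=j_1\times j_0$. Here $j_1:X_1\to T\times M''$ is a coisotropic immersion and $j_0:Y_0\to M_0$ is an isomorphism.*

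*Proof.* Write $\dim Y_0=2m_0$ and $m_1=m-m_0$. Since $H^1(Y_0,\mathbb R)=0$, the class of $j^*\omega$ is a sum of classes from the two factors. Integrating (4.3) gives, for any slices $X_1\times\{y\}$ and $\{x\}\times Y_0$,
$$\operatorname{Vol}(X_1)\operatorname{Vol}(Y_0)=\Big(\int_{X_1}\nu_{m_1}\wedge\frac{\omega^c}{c!}\Big)\Big(\int_{Y_0}\nu_{m_0}\Big).$$

Apply (4.2) to the orthogonal complement of $\mathcal F$ in $TX_1$, and to $TY_0$. It shows that each factor on the right is nonnegative and at most the corresponding volume. So both inequalities are equalities. In particular $\operatorname{Vol}(Y_0)=\int_{Y_0}\nu_{m_0}$.

The normal bundle of $X$ is $\mathcal F^*$, which is pulled back from $X_1$. So the normal bundle $\mathcal N$ of $\{x\}\times Y_0$ in $U$ is an extension of trivial bundles. As $H^1(Y_0,\mathcal O)=0$, it is trivial and $H^1(\mathcal N)=0$. By Kodaira's theorem [Ko], the slice moves in a smooth family $\mathcal Y\to\Delta$ with $T_0\Delta=H^0(\mathcal N)$. After shrinking $\Delta$, the map $\mathcal Y\to U$ is a local biholomorphism.

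The rest of the argument follows the circle of ideas in [V2]. All members of the family are homologous, so by (4.2) all have $J$-invariant tangent spaces. The metric complement of $T_{\mathcal Y/\Delta}$ therefore equals its $\sigma$-orthogonal, which is holomorphic. The orthogonal projection onto $T_{\mathcal Y/\Delta}$ is thus holomorphic and self-adjoint, so it is parallel.

Hence each tangent space of the slice is invariant under the local holonomy group. For an analytic metric this group is the restricted holonomy group [KN, II.10]. Here it is $\prod_i\operatorname{Sp}(\tfrac12\dim M_i)$. An invariant subspace is the sum of some of the $TM_i$ and a subspace of $\operatorname{Lie}T$. The last summand is zero, because every holomorphic map $Y_0\to T$ is constant.

By continuity, $dj(TY_0)=TM_0$ for a fixed product $M_0$ of factors. Since $TX_1$ is $\sigma$-orthogonal to $TY_0$, it maps into the tangent bundle of $T\times M''$. So $j=j_1\times j_0$, and $j_1$ is a coisotropic immersion. The map $j_0$ is étale with simply connected target, hence an isomorphism. ∎

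## 6. Abelian factors

Keep the setting of §4, and assume that $K_X$ is semiample. Then $G=\operatorname{Aut}^0(X)$ is an abelian variety, and it preserves all holomorphic forms on $X$. We view $\mathfrak g=\operatorname{Lie}G$ as a space of real vector fields on $X$, stable under $I$. Let $\mathfrak t\subset\mathfrak g$ be the complex subspace of fields killed by the differential of $X\to M'$.

**Proposition 6.1.** *A holomorphic one-form on $X$ that vanishes on $\mathcal F$ and on $\mathfrak t$ vanishes on $\mathfrak g$.*

We need an elementary lemma.

**Lemma 6.2.** *Let $v$ be a smooth real vector field on $X$ with a zero at which its linearization is diagonalizable over $\mathbb R$. Let $D$ be either the Lie derivative $\mathcal L_v$ or the covariant derivative along $v$ for some connection. If a real-analytic complex tensor field $\tau$ satisfies $D\tau=i\lambda\tau$ with $\lambda\in\mathbb R\setminus\{0\}$, then $\tau=0$.*

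*Proof.* Choose real coordinates in which $v=\sum\mu_ax_a\partial_a+O(|x|^2)$, with $\mu_a\in\mathbb R$. If $\tau\ne0$, it has a nonzero lowest-order Taylor term, of degree $k$ say. The operator induced by $D$ on homogeneous tensors of degree $k$ is diagonal in the monomial basis, with real eigenvalues. So $i\lambda$ is not an eigenvalue, a contradiction. ∎

For a closed connected subgroup $Q\subset G$, a character $\chi$ of $Q$ and a tensor field $\tau$ on $X$, put
$$\tau_\chi=\int_Q\overline{\chi(a)}\,a^*\tau\,da .$$
These Fourier components determine $\tau$, and they are real-analytic if $\tau$ is. For $\xi\in\operatorname{Lie}Q$ they satisfy $\mathcal L_\xi\tau_\chi=d\chi(\xi)\,\tau_\chi$, with $d\chi(\xi)\in i\mathbb R$.

*Proof of Proposition 6.1.* Let $\alpha$ be the real part of a holomorphic one-form vanishing on $\mathcal F$. We attach to $\alpha$ a vector field $\xi\in\mathfrak g$, and show that $\xi$ extends to a Killing field near $X$. In Steps 1–3, Lie derivatives are taken on $X$.

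**Step 1. For $\zeta\in\mathfrak g$ and $w\in\mathcal H$, we have $w\lrcorner\,\mathcal L_\zeta\omega=0$.**

The field $\zeta^{1,0}$ is holomorphic, so Lemma 4.1 gives $\nabla_w\zeta=0$. For a parallel two-form $\kappa$ on $U$ and $w'\in TX$, it follows that
$$(\mathcal L_\zeta\kappa)(w,w')=\kappa(\nabla_w\zeta,w')+\kappa(w,\nabla_{w'}\zeta)=\kappa(w,\nabla_{w'}\zeta).$$
For $\kappa=\omega_J$ the left side vanishes, because $G$ preserves $\sigma|_X$. Hence $\nabla_{w'}\zeta$ is orthogonal to $\mathcal H$. Taking $\kappa=\omega$ proves the claim.

**Step 2. Construction of $\xi$.**

Let $\hat\omega$ be the $G$-average of $\omega|_X$. It is a $G$-invariant Kähler form. For $\zeta\in\mathfrak g$, both $\zeta\lrcorner\,\hat\omega$ and $I\zeta\lrcorner\,\hat\omega$ are closed, so $\zeta\lrcorner\,\hat\omega$ is the real part of a holomorphic one-form. Such forms take constant values on elements of $\mathfrak g$. Thus $\hat\omega$ defines a nondegenerate pairing on $\mathfrak g$, and there is a unique $\xi\in\mathfrak g$ such that
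$$\alpha'=\alpha-\xi\lrcorner\,\hat\omega$$
vanishes on $\mathfrak g$. By Lemma 3.2, $\alpha'$ has a zero.

Define a vector field $u$ on $X$ by $u\lrcorner\,\omega=\alpha$. It is a section of $\mathcal H$, because $\alpha$ vanishes on $\mathcal F$. By Step 1,
$$[\zeta,u]\lrcorner\,\omega=\mathcal L_\zeta\alpha-u\lrcorner\,\mathcal L_\zeta\omega=0\qquad(\zeta\in\mathfrak g).$$
So $u$ is $G$-invariant, and averaging gives $u\lrcorner\,\hat\omega=\alpha$.

Put $v=u-\xi$. Then $v\lrcorner\,\hat\omega=\alpha'$, so $v$ has a zero. For the metric of $\hat\omega$, the field $v$ is dual to the closed form $\alpha'\circ I$, so it is locally a gradient. Its linearization at a zero is therefore self-adjoint. Hence Lemma 6.2 applies to $v$.

**Step 3. The field $\xi$ is parallel for the induced metric on $X$.**

We have $\mathcal L_u\omega=d\alpha=0$. Since $u$ is $G$-invariant, $\mathcal L_u\omega_\chi=0$ for every character $\chi$ of $G$. Thus
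$$\mathcal L_v\omega_\chi=-d\chi(\xi)\,\omega_\chi .$$
By Lemma 6.2, $\omega_\chi=0$ whenever $d\chi(\xi)\ne0$. So $\mathcal L_\xi\omega=0$.

The same argument for $-\alpha\circ I$ gives $\mathcal L_{I\xi}\omega=0$. Let $\nabla^X$ be the Levi-Civita connection of $X$. The endomorphism $\nabla^X\xi$ commutes with $I$, and both $\nabla^X\xi$ and $I\nabla^X\xi$ are skew-symmetric. Hence $\nabla^X\xi=0$. In particular
$$\nabla^X_\xi=\mathcal L_\xi\quad\text{on tensor fields of }X. \tag{6.1}$$

**Step 4. Extension to a neighbourhood of $X$.**

Let $Q\subset G$ be the closure of $\exp(\mathbb R\xi)$. It preserves $\omega|_X$ and $\sigma|_X$. So it preserves $\mathcal F$, $\mathcal H$ and $J|_{\mathcal H}$.

By (4.1), $X$ is a real-analytic *generic* CR submanifold of the complex manifold $(U,J)$, meaning that $TX+J(TX)=TU|_X$. Its complex tangent bundle is $\mathcal H$, and $Q$ acts by CR automorphisms. Real-analytic CR maps on such a submanifold extend uniquely to holomorphic maps on a neighbourhood [BER, §1.7].

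Apply this to the action map on the generic submanifold $Q\times X\subset Q^{\mathbb C}\times(U,J)$. We obtain $J$-holomorphic extensions $\tilde a$ of the elements $a\in Q$. They are defined on a common neighbourhood of $X$ and depend analytically on $a$. By uniqueness they satisfy the group law near $X$. Let $\tilde\xi$ be the resulting extension of $\xi$.

The form $\Omega=\omega_K+i\omega_I$ is $J$-holomorphic, and $\tilde a^*\Omega-\Omega$ pulls back to zero on $X$. By genericity this difference vanishes at all points of $X$, and hence near $X$. So $\tilde a$ preserves $J$, $\omega_I$ and $\omega_K$.

At points of $X$, the differential $d\tilde a$ commutes with $J$ and is an isometry on $\mathcal F$ and on $\mathcal H$. By (4.1) it is an isometry. Thus, at points of $X$, it preserves the whole structure $(g,I,J,K)$.

Put $\dot g=\mathcal L_{\tilde\xi}g$ and
$$\beta=\mathcal L_{\tilde\xi}\omega_J=\dot g(J\cdot,\cdot).$$
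This real-analytic real two-form has the following properties.

1. It is closed, and it vanishes at every point of $X$.
2. Its average $\int_Q\tilde a^*\beta\,da$ is zero.
3. It satisfies $\beta(I\cdot,I\cdot)=\beta(J\cdot,J\cdot)=\beta$.

The first two are clear from the construction. For the third, $\dot g$ is $J$-invariant because $\tilde\xi$ preserves $J$. Also $\dot g=\omega_I(\cdot,\dot I\cdot)$, where $\dot I=\mathcal L_{\tilde\xi}I$ anticommutes with $I$. So $\dot g(I\cdot,I\cdot)=-\dot g$, and (3) follows.

We claim that $\beta=0$ near $X$. Suppose not. By analyticity there is a least $k$ such that $\nabla^k\beta$ does not vanish identically along $X$, and $k\ge1$ by (1). Steps 5 and 6 derive a contradiction.

**Step 5. The leading term of $\beta$ is holomorphic along $\mathcal H$.**

Types now refer to $I$. Let $E=T^{1,0}U$, so that $JE=T^{0,1}U$. Along $X$ put
$$E'=T^{1,0}X,\qquad E''=J(T^{0,1}X).$$
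Then $E'+E''=E$ by (4.1).

Define $b(x,y)=\beta(x,Jy)$ for $x,y\in E$. By (3), $b$ is symmetric and determines $\beta$. The equations $d\beta(w,x,Jy)=0$ and $d\beta(Jw,x,Jy)=0$ say that
$$(\nabla_wb)(x,y)\ \text{ and }\ (\nabla_{Jw}b)(x,y)\ \text{ are totally symmetric in }w,x,y\in E. \tag{6.2}$$

For $l\in\{k,k+1\}$ and $0\le p\le l$, define the following tensors on $E|_X$:
$$b_{l,p}(w_1,\dots,w_{l+2})=(\nabla^lb)(Jw_1,\dots,Jw_p,w_{p+1},\dots,w_l;\,w_{l+1},w_{l+2}).$$
Along $X$, the tensor $\nabla^lb$ is symmetric in its $l$ derivative slots. Indeed, commutators involve only derivatives of $b$ of order at most $l-2<k$, and these vanish on $X$. We can therefore move any derivative to the innermost position and apply (6.2). Hence each $b_{l,p}$ is totally symmetric.

Since $\nabla^{k-1}b$ vanishes on $X$, the tensor $\nabla^kb$ vanishes whenever one derivative direction is tangent to $X$. Consequently:

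* $b_{k,p}$ is annihilated by $E'$ if $p<k$;
* $b_{k,p}$ is annihilated by $E''$ if $p>0$.

So $b_{k,p}=0$ for $0<p<k$. As $\beta$ is real,
$$\overline{b_{k,k}(w_1,\dots,w_{k+2})}=b_{k,0}(J\bar w_1,\dots,J\bar w_{k+2}).$$
The $b_{k,p}$ determine $\nabla^k\beta|_X$. Therefore $s:=b_{k,0}$ is not identically zero.

Let $w\in\mathcal H^{1,0}$. Both $w$ and $Jw$ are tangent to $X$, and total symmetry gives
$$\nabla_{Jw}s=b_{k+1,1}(w,\cdot,\dots,\cdot)=\nabla_wb_{k,1}.$$
The left side is annihilated by $E'$, because $(0,1)$-derivatives along $X$ preserve the holomorphic subbundle $E'$. The right side is annihilated by $E''$, because $(1,0)$-derivatives along $X$ preserve $E''=J\overline{E'}$. Both sides therefore vanish. So $s$ has zero covariant derivative along $\mathcal H^{0,1}$.

The parallel form $\sigma$ identifies $(E/E')^*$ with $\mathcal F^{1,0}$. We may thus regard $s$ as a real-analytic section of
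$$\operatorname{Sym}^{k+2}\mathcal F^{1,0}\subset\operatorname{Sym}^{k+2}T^{1,0}X$$
such that $\bar\partial s$ vanishes on $\mathcal H^{0,1}$.

**Step 6. The leading term is zero.**

The tensor $\nabla^k\beta|_X$ is the leading jet of $\beta$ along $X$. It does not depend on the connection, and it transforms tensorially under the maps $\tilde a$. Along $X$ these maps preserve $I$, $J$ and $\sigma$. So the tensor field attached to $\tilde a^*\beta$ is $a^*s$. By (2), the $Q$-average of $s$ is zero.

Let $\chi$ be a nontrivial character of $Q$. The group $Q$ acts holomorphically on $X$ and preserves $\mathcal H$. So $\bar\partial s_\chi$ also vanishes on $\mathcal H^{0,1}$. Lemma 4.1 gives $\nabla_us_\chi=0$, and orthogonal projection gives $\nabla^X_us_\chi=0$. By (6.1),
$$\nabla^X_vs_\chi=-d\chi(\xi)\,s_\chi .$$
Here $d\chi(\xi)\ne0$, because $\exp(\mathbb R\xi)$ is dense in $Q$. Lemma 6.2 gives $s_\chi=0$.

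All Fourier components of $s$ vanish, which contradicts $s\ne0$. Hence $\beta=0$, and $\tilde\xi$ is a Killing field near $X$.

**Step 7. Conclusion.**

A local Killing field on a simply connected real-analytic Riemannian manifold extends globally [No]. So each germ of $\tilde\xi$ extends to the universal cover $\mathbb C^{\dim T}\times M'$ of $M$. A Killing field on this product is a sum of Killing fields of the two factors [KN, VI.3]. The compact Ricci-flat manifold $M'$ has $b_1=0$, so it has no nonzero Killing field. Hence $\xi\in\mathfrak t$.

If $\alpha$ vanishes on $\mathfrak t$, then $0=\alpha(I\xi)=\hat\omega(\xi,I\xi)$. So $\xi=0$, and $\alpha=\alpha'$ vanishes on $\mathfrak g$. ∎

## 7. Proofs of Theorems B and C

### Proof of Theorem B

If $X=M$ or $X$ is Lagrangian, there is nothing to prove. Otherwise, replace $M$ by a cover $T\times M'$ as in §4, and $X$ by a component of its preimage.

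Apply Proposition 3.1, and then the Beauville–Bogomolov decomposition to the symplectic factor. We get a coisotropic immersion
$$j:Z\times A\times Y_0\to T\times M'$$
that is finite étale onto $X$. Here $K_Z$ is semiample, $A$ is an abelian variety, $Y_0$ is simply connected, and $\ker j^*\sigma=T_Z$.

By Proposition 5.1, we have $M'=M''\times Y_0$ and $j=j_1\times\mathrm{id}$, where $j_1:Z\times A\to T\times M''$ is a coisotropic immersion. If $A=0$, we are done. Assume $A\ne0$.

Inside $\operatorname{Aut}^0(Z\times A)=\operatorname{Aut}^0(Z)\times A$, consider the subgroup that preserves the map to $M''$. Let $G_1$ be its identity component. Its Lie algebra is the space $\mathfrak t$ of §6 for $j_1$.

One-forms from $A$ vanish on $T_Z$. By Proposition 6.1, none of them except zero vanishes on $\mathfrak t$. So $G_1\to A$ is surjective. Choose an abelian subvariety $A_1\subset G_1$ that maps isogenously onto $A$.

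The map $Z\times A_1\to Z\times A$, $(z,a)\mapsto a\cdot(z,0)$, is finite étale and respects the foliation $T_Z$. After this cover, the map to $M''$ depends only on $z$. A morphism from a product of projective manifolds to an abelian variety is a sum of morphisms from the factors. So the immersion takes the form
$$j_1(z,a)=\big(\tau(z)+\lambda(a),\ \mu(z)\big),$$
where $\lambda:A_1\to T$ is a homomorphism with finite kernel. After a translation we may assume $0\in\tau(Z)$.

Put $A'=\lambda(A_1)$. The form $\sigma_T$ is nondegenerate on $\operatorname{Lie}A'$. So its orthogonal $P$ is a complement to $\operatorname{Lie}A'$ in $\operatorname{Lie}T$. Since $T_Z=\ker j_1^*\sigma$, we have $d\tau(T_Z)\subset P$. The abelian subvariety generated by $\tau(Z)$ therefore meets $A'$ in a finite group. By Poincaré reducibility it lies in an abelian subvariety $T''$ such that $T''\times A'\to T$ is an isogeny.

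Set
$$N=T''\times M'',\qquad Y=A'\times Y_0,\qquad L=(\tau,\mu)(Z)\subset N.$$
Then $N\times Y\to M$ is finite étale. Our immersion lifts to it, with image $L\times Y$. This image is a component of the preimage of $X$. So $L$ is smooth, and the leaves are the $L\times\{y\}$. The form $\sigma$ restricts to a symplectic form on $Y$.

Transport $\sigma_T|_P$ to $\operatorname{Lie}T''$ by the projection along $\operatorname{Lie}A'$, and add $\sigma_{M''}$. This gives a symplectic form $\sigma_N$ on $N$. It agrees with $\sigma$ on $(P\cap\operatorname{Lie}T'')\oplus TM''$, which contains $TL$. So $L$ is isotropic. As $\dim L=c$ and $\dim N=2c$, it is Lagrangian. Thus $(M,X)$ splits.

If $M$ is irreducible hyperkähler, the cover is trivial and one of $N,Y$ is a point. So $X=M$ or $X$ is Lagrangian. ∎

### Proof of Theorem C

Suppose that $X$ is not Lagrangian. Take a Beauville–Bogomolov cover
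$$\tilde X=A\times V\times\prod_iY_i\to X,$$
where $A$ is abelian, $V$ is simply connected with $h^{2,0}(V)=0$, and the $Y_i$ are irreducible hyperkähler. The pullback of $\sigma$ is $\sigma_A+\sum\sigma_i$.

If some $\sigma_i$ is nonzero, it is symplectic. Proposition 5.1 then gives $Y_i\cong M$, which is impossible since $X\ne M$.

So the pullback of $\sigma$ is $\sigma_A\ne0$. Contracting it with a suitable translation field gives a nonzero one-form on $A$ that vanishes on $\mathcal F$. This form does not vanish on $\mathfrak g\supset\operatorname{Lie}A$. But $\mathfrak t=0$, since $M=M'$ and $\tilde X\to M$ is an immersion. This contradicts Proposition 6.1. ∎
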